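\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathfrak{hol}_0}
\newcommand{\maps}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Local rigidity by normal families]{Local rigidity of hypersurface embeddings\\ by normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Sala, Lamel and Reiter proved that an infinitesimally rigid, $2$-nondegenerate, transversal embedding of a strictly pseudoconvex hypersurface of $\C^2$ into a Levi-nondegenerate hypersurface of $\C^3$ is locally rigid. We give a short proof in which Montel's theorem and the maximum principle replace jet parametrization. The argument also applies to degenerate maps and to nonminimal hypersurfaces.
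\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ and $M'\subset\C^{N'}$, $N,N'\geq2$, be germs at $0$ of real-analytic hypersurfaces, and let $\maps$ be the space of holomorphic germs $H\colon(\C^N,0)\to(\C^{N'},0)$ which send $M$ into $M'$. We write $\Aut_0(M)$ for the group of biholomorphic germs preserving $M$ and $0$. An element $g=(\sigma,\sigma')$ of the \emph{isotropy group} $G=\Aut_0(M)\times\Aut_0(M')$ turns $H$ into the equivalent map $gH=\sigma'\circ H\circ\sigma^{-1}$. We call $H$ \emph{locally rigid} if its orbit $G\cdot H$ is open in $\maps$, that is, if its class is an isolated point of $\maps/G$.

For hyperquadrics, rigidity can be approached by classifying the maps, as in the work of Webster \cite{We2}, Faran \cite{Fa} and Lebl \cite{Le}. For general hypersurfaces one looks instead for a linear test. Linearizing the condition $H(M)\subset M'$ gives the real vector space $\hol(H)$ of \emph{infinitesimal deformations} of $H$ vanishing at $0$, a notion which goes back to Cho and Han \cite{CH}. Similarly, $\hol(M)$ and $\hol(M')$ denote the spaces of infinitesimal automorphisms vanishing at $0$. (All definitions are recalled in Section~\ref{sec:notation}.) Our purpose is to give a short proof of the two main results of della Sala, Lamel and Reiter \cite[Theorems 1 and 2]{dSLR1}.

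\begin{theorem}\label{thm:one}
Suppose that $M\subset\C^2$ is strictly pseudoconvex, that $M'\subset\C^3$, and that $H\in\maps$ is transversal and $2$-nondegenerate. If $\hol(H)=\{0\}$, then $H$ is isolated in $\maps$, and hence locally rigid.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that $M\subset\C^2$ is strictly pseudoconvex, that $M'\subset\C^3$ is Levi-nondegenerate, and that $H\in\maps$ is transversal and $2$-nondegenerate. If $\dim_\R\hol(H)=\dim_\R\hol(M')$, then $H$ is locally rigid.
\end{theorem}

In \cite{dSLR1} the conclusions are stated within the subspace of transversal maps. They follow from the ones above by restriction.

The original proof parametrizes the maps by their $4$-jets, following \cite{La,JL}, and so replaces them by a real-analytic set. A second parametrization shows that $\dim\hol(H)$ is upper semicontinuous in $H$, which bounds the dimension of that set. The slice theorem is then applied, once the group action has been shown to be proper and free. The method was carried over to higher dimensions in \cite{dSLR2}. Closest to the present paper is \cite[Theorem 1]{dSLR3}, where the same authors dispense with properness and freeness, and also allow deformations induced by automorphisms of the source. That proof still rests on a jet parametrization and on a study of the resulting analytic set.

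We use neither. If maps $H_n\neq H$ tend to $H$, we divide $H_n-H$ by its maximum on a small polydisc $P$. By Montel's theorem a subsequence converges inside $P$ to an infinitesimal deformation, and the only difficulty is that this limit might be zero. But the maximum is attained on the distinguished boundary of $P$, and \emph{the Segre variety of every point of the distinguished boundary enters the interior of $P$}. The mapping equation therefore ties the maximum to values at interior points, so that the limit cannot vanish. The isotropies are handled by the implicit function theorem.

Producing a vector field as a normal limit of rescaled differences is a classical device, used by H.~Cartan \cite{Ca} for automorphisms of bounded domains. Reflection along Segre varieties goes back to Webster \cite{We1}, and for nondegenerate maps in positive codimension to Lamel \cite{La}. What we add is the observation about the distinguished boundary, which makes a single reflection suffice, and a direct proof that $\hol(M')$ injects into $\hol(H)$. Beyond textbook facts, we quote only that $\hol(M')$ has finite dimension when $M'$ is Levi-nondegenerate \cite{CM}.

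Since nondegeneracy is used only along a torus, which can be chosen to avoid a given complex hypersurface, the method also gives the following result. It is not needed for Theorems~\ref{thm:one} and~\ref{thm:two}.

\begin{theorem}\label{thm:three}
Let $N,N'$ be arbitrary, suppose that $M$ is not Levi-flat, and let $H\in\maps$. If $\hol(H)$ has finite dimension and consists of trivial deformations, then $H$ is locally rigid.
\end{theorem}

For minimal $M$ and finitely nondegenerate $H$ this is essentially contained in \cite{dSLR3}, which also treats manifolds of higher codimension. Without these two assumptions it appears to be new.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:action} shows that $\hol(M')$ injects into $\hol(H)$, and Section~\ref{sec:linearized} contains the compactness argument. Theorems~\ref{thm:one} and~\ref{thm:two} are proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:three} in Section~\ref{sec:degenerate}.

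\section{Notation and definitions}\label{sec:notation}

Until Section~\ref{sec:degenerate} the reader may take $N=2$ and $N'=3$. We write $Z=(z,w)\in\C^{N-1}\times\C$ and $Z'\in\C^{N'}$. Vectors are measured in the maximum norm, $x\cdot y=\sum x_jy_j$, and $\bar f(\zeta)=\overline{f(\bar\zeta)}$ for holomorphic $f$.

\subsection{Spaces of germs}
For germs in $\C\{Z\}^{N'}$, we write $F_n\to F$ if all the $F_n$ are holomorphic on one neighborhood of $0$ and converge to $F$ uniformly there. As in \cite{dSLR1}, the space $\C\{Z\}^{N'}$ is given the direct limit topology of the Banach spaces $E_R$ of maps which are continuous on the closed ball of radius $R$ and holomorphic inside. Thus a set is closed if and only if it meets each $E_R$ in a closed set. (Since the restriction maps are compact, this is also the locally convex direct limit topology; see \cite{Ko} or \cite[Proposition B.13.13]{GN}.) In particular:
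\begin{equation}\label{eq:closed}
\text{a set of germs is closed if it contains the limit of each of its convergent sequences.}
\end{equation}
The subset $\maps$ carries the induced topology.

\subsection{The mapping equation}\label{sec:mapeq}
Let $M'=\{\rho(Z',\bar Z')=0\}$, where $\rho(Z',\zeta')$ is the complexification of a real defining function. In the source we use normal coordinates \cite[Section 4.2]{BER}, so that
\[
M=\{\bar w=\Theta(Z,\bar z)\},\qquad \Theta(z,w,0)=\Theta(0,w,\chi)=w,
\]
with $\Theta(Z,\chi)$ holomorphic near $0$. Put
\[
S(Z,\chi)=(\chi,\Theta(Z,\chi)).
\]
Then $S(Z,\bar z)=\bar Z$ for $Z\in M$, and $\chi\mapsto S(Z,\chi)$ parametrizes the conjugate of the Segre variety of $Z$. By complexification, a germ $F$ with $F(0)=0$ lies in $\maps$ if and only if
\begin{equation}\label{eq:map}
\rho\bigl(F(Z),\bar F(S(Z,\chi))\bigr)=0
\end{equation}
for $(Z,\chi)$ near $0$. If $F_n\in\maps$ and $F_n\to F$, then by the identity theorem the $F_n$ satisfy \eqref{eq:map} on a neighborhood of $0$ independent of $n$. In particular $F\in\maps$.

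From now on we fix $H\in\maps$ and set
\[
a(Z,\chi)=\rho_{Z'}\bigl(H(Z),\bar H(S(Z,\chi))\bigr),\qquad
b(Z,\chi)=\rho_{\zeta'}\bigl(H(Z),\bar H(S(Z,\chi))\bigr).
\]
Since $\rho$ is real, $b(Z,\bar z)=\overline{a(Z,\bar z)}$ for $Z\in M$.

\subsection{Nondegeneracy conditions}
Let $N=2$ and $N'=3$. In normal coordinates, strict pseudoconvexity of $M$ means that
\begin{equation}\label{eq:spc}
\Theta(Z,\chi)=w+z\chi\,u(Z,\chi),\qquad u(0)\neq0.
\end{equation}
The map $H$ is \emph{$2$-nondegenerate} \cite{La} if $\rho_{Z'}(H,\overline H)$ and its first two derivatives along a CR vector field of $M$ span $\C^3$ at $0$. In the variables $(Z,\chi)$ this vector field can be taken to be $\partial/\partial\chi$, so the condition reads
\begin{equation}\label{eq:nondeg}
\det(a,a_\chi,a_{\chi\chi})(0)\neq0.
\end{equation}
The map $H$ is \emph{transversal} if $\rho_{Z'}(0)$ does not annihilate the image of $dH(0)$. Setting $w=\chi=0$ in \eqref{eq:map} shows that $\rho_{Z'}(0)\cdot H_z(0)=0$, so this condition reads
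\begin{equation}\label{eq:transv}
\rho_{Z'}(0)\cdot H_w(0)\neq0.
\end{equation}

\subsection{Infinitesimal deformations}
We identify a holomorphic vector field with the map formed by its coefficients. The space $\hol(M)$ consists of the germs of holomorphic vector fields which vanish at $0$ and whose real part is tangent to $M$. The flow of such a field lies in $\Aut_0(M)$. The same applies to $M'$.

\begin{definition}
The space $\hol(H)$ consists of the germs $V\in\C\{Z\}^{N'}$ such that $V(0)=0$ and
\[
\re\bigl(a(Z,\bar z)\cdot V(Z)\bigr)=0\quad\text{for }Z\in M.
\]
We call $V$ \emph{trivial} if $V=X'\circ H-dH(X)$ for some $X\in\hol(M)$ and $X'\in\hol(M')$.
\end{definition}

\section{The infinitesimal action of the isotropy group}\label{sec:action}

If $X'\in\hol(M')$, then $X'\circ H\in\hol(H)$ by definition. The next lemma will let us use the equality of dimensions in Theorem~\ref{thm:two}.

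\begin{lemma}\label{lem:inj}
Let $N=2$, $N'=3$, and let $H$ be transversal and $2$-nondegenerate. Then the linear map $X'\mapsto X'\circ H$ from $\hol(M')$ to $\hol(H)$ is injective.
\end{lemma}

\begin{proof}
Let $X'\in\hol(M')$ satisfy $X'\circ H=0$. The complexified tangency condition is
\begin{equation}\label{eq:tangent}
\rho_{Z'}(Z',\zeta')\cdot X'(Z')+\rho_{\zeta'}(Z',\zeta')\cdot\bar X'(\zeta')=0
\quad\text{whenever }\rho(Z',\zeta')=0.
\end{equation}
By the conjugate of \eqref{eq:transv}, the equation $\rho(Z',\bar H(\chi,\tau))=0$ has a unique solution $\tau=\tau(Z',\chi)$ near $0$, and this solution is holomorphic. Equation \eqref{eq:map} at $Z=0$ shows that $\tau(0,\chi)=0$. Hence
\[
c(Z',\chi)=\rho_{Z'}\bigl(Z',\bar H(\chi,\tau(Z',\chi))\bigr)
\]
satisfies $c(0,\chi)=a(0,\chi)$, and by \eqref{eq:nondeg} the vectors $c,c_\chi,c_{\chi\chi}$ are independent near $0$.

Now put $\zeta'=\bar H(\chi,\tau(Z',\chi))$ in \eqref{eq:tangent}. As $\bar X'\circ\bar H=0$, we get $c(Z',\chi)\cdot X'(Z')=0$ identically. Differentiating twice in $\chi$ gives $X'=0$.
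\end{proof}

\section{Passing to the linearized problem}\label{sec:linearized}

All polydiscs below are closed, centered at $0$, and small enough for $S$, $a$ and $b$ to be defined at the points in question. The interior of $P=\{|Z_j|\leq r_j\text{ for all }j\}$ is denoted by $P^\circ$, and its distinguished boundary $\{|Z_j|=r_j\text{ for all }j\}$ by $T$. Note that $P$ and $P^\circ$ are invariant under conjugation. For $p\in T$ we consider the open set
\[
D_p=\{\chi\colon S(p,\chi)\in P^\circ\}.
\]

\begin{definition}
A polydisc $P$ is \emph{admissible} for $H$ if, for every $p\in T$, the vectors $a(p,\chi)$ with $\chi\in D_p$ span $\C^{N'}$.
\end{definition}

\begin{lemma}\label{lem:polydisc}
Let $N=2$, $N'=3$, let $M$ be strictly pseudoconvex, and let $H$ be $2$-nondegenerate. Then $P=\{|z|\leq r,\ |w|\leq r\}$ is admissible for all small $r>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:spc} and \eqref{eq:nondeg}, for small $r$ neither $u$ nor $\det(a,a_\chi,a_{\chi\chi})$ vanishes on $P\times\{|\chi|\leq r\}$. Let $p=(z,w)\in T$. Since $z\neq0$, the function $\chi\mapsto\Theta(p,\chi)=w+z\chi\,u(p,\chi)$ is not constant, and its value at $0$ has modulus $r$. By the open mapping theorem it has modulus less than $r$ at some $\chi$ with $|\chi|<r$. Thus $D_p$ is not empty. If $v\in\C^3$ satisfies $a(p,\chi)\cdot v=0$ on $D_p$, differentiating twice in $\chi$ gives $v=0$.
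\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:limit}
Suppose that $H$ has arbitrarily small admissible polydiscs. Let $H_n\in\maps\setminus\{H\}$ and $H_n\to H$. Then there are numbers $\varepsilon_n>0$ such that a subsequence of $(H_n-H)/\varepsilon_n$ converges to a nonzero element of $\hol(H)$.
\end{prop}

\begin{proof}
By Section~\ref{sec:mapeq} we can take an admissible $P$ so small that $H_n\to H$ uniformly near $P$, and that $H$ and all the $H_n$ satisfy \eqref{eq:map} on the compact set
\[
K=\{(Z,\chi)\colon Z\in P,\ S(Z,\chi)\in P\}.
\]
Put
\[
\varepsilon_n=\max_P|H_n-H|,\qquad V_n=(H_n-H)/\varepsilon_n .
\]
Then $0<\varepsilon_n\to0$ and $|V_n|\leq1$ on $P$. By the maximum principle, $|V_n(p_n)|=1$ for some $p_n\in T$. By Montel's theorem and compactness we may pass to a subsequence along which
\[
V_n\to V\ \text{ locally uniformly on }P^\circ,\qquad p_n\to p\in T,\qquad V_n(p_n)\to v,\quad |v|=1.
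\]
Insert $H_n=H+\varepsilon_nV_n$ in \eqref{eq:map}, subtract the same equation for $H$, and divide by $\varepsilon_n$. Taylor's formula for $\rho$ gives
\begin{equation}\label{eq:lin}
a(Z,\chi)\cdot V_n(Z)+b(Z,\chi)\cdot\bar V_n(S(Z,\chi))=O(\varepsilon_n)\quad\text{uniformly on }K.
\end{equation}
For $Z\in M\cap P^\circ$ and $\chi=\bar z$, the limit of \eqref{eq:lin} is $2\re(a(Z,\bar z)\cdot V(Z))=0$. Since also $V(0)=0$, we have $V\in\hol(H)$.

Suppose that the germ $V$ is zero, so that $V=0$ on $P^\circ$. Fix $\chi\in D_p$. The points $S(p_n,\chi)$ converge to the \emph{interior} point $S(p,\chi)$ of $P$. Hence $(p_n,\chi)\in K$ for large $n$, and $\bar V_n(S(p_n,\chi))\to0$. Evaluating \eqref{eq:lin} at $(p_n,\chi)$ and passing to the limit, we find
\[
a(p,\chi)\cdot v=0.
\]
This holds for every $\chi\in D_p$, so admissibility gives $v=0$. This contradicts $|v|=1$.
\end{proof}

\section{The linear criterion for local rigidity}\label{sec:criterion}

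\begin{theorem}\label{thm:criterion}
Suppose that $H\in\maps$ has arbitrarily small admissible polydiscs.
\begin{enumerate}
\item[(i)] If $\hol(H)=\{0\}$, then $H$ is isolated in $\maps$.
\item[(ii)] If $\hol(H)$ has finite dimension and consists of trivial deformations, then $H$ is locally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that limits of sequences in $\maps$ lie in $\maps$. In case (i), Proposition~\ref{prop:limit} shows that no sequence in $\maps\setminus\{H\}$ converges to $H$. So $\maps\setminus\{H\}$ is closed by \eqref{eq:closed}.

In case (ii), choose a basis $X_j'\circ H-dH(X_j)$, $1\leq j\leq\ell$, of $\hol(H)$, with $X_j\in\hol(M)$ and $X_j'\in\hol(M')$. For $t\in\R^\ell$, let $g_t\in G$ be the pair of time-one maps of the fields $\sum t_jX_j$ and $\sum t_jX_j'$. For small $t$ these maps are defined on fixed neighborhoods of $0$ and depend analytically on $t$, and
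\[
\frac{\partial}{\partial t_j}\Big|_{t=0}g_tH=X_j'\circ H-dH(X_j).
\]
Taylor coefficients at $0$ separate germs. We can therefore select $\ell$ of their real and imaginary parts so that the resulting real-linear map $\pi\colon\C\{Z\}^{N'}\to\R^\ell$ is bijective on $\hol(H)$. For germs $F$ vanishing at $0$, the expression $\pi(g_tF)$ is a smooth function of $t$ and of finitely many Taylor coefficients of $F$. Its derivative in $t$ at $t=0$, $F=H$ is invertible.

Now let $H_n\in\maps$ and $H_n\to H$. The implicit function theorem gives, for large $n$, parameters $t_n\to0$ such that
\[
\pi(g_{t_n}H_n-H)=0,
\]
and we still have $g_{t_n}H_n\to H$. If $g_{t_n}H_n\neq H$ for infinitely many $n$, then Proposition~\ref{prop:limit} applied to these maps produces a nonzero $V\in\hol(H)$ with $\pi(V)=0$, which is impossible. Hence $H_n\in G\cdot H$ for all large $n$.

Thus no sequence in $\maps\setminus G\cdot H$ converges to $H$. Since the elements of $G$ preserve this set and preserve convergence, no such sequence converges to any point of $G\cdot H$. By \eqref{eq:closed}, the set $\maps\setminus G\cdot H$ is closed.
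\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
By Lemma~\ref{lem:polydisc}, Theorem~\ref{thm:criterion} applies to $H$. Part (i) gives Theorem~\ref{thm:one}. In Theorem~\ref{thm:two}, the common dimension of $\hol(H)$ and $\hol(M')$ is finite because $M'$ is Levi-nondegenerate \cite{CM}. The injection of Lemma~\ref{lem:inj} is therefore onto. So every element of $\hol(H)$ is trivial, and part (ii) gives Theorem~\ref{thm:two}.
\end{proof}

\section{The degenerate case}\label{sec:degenerate}

Theorem~\ref{thm:three} follows from Theorem~\ref{thm:criterion}(ii) and the next lemma, which replaces Lemma~\ref{lem:polydisc}. The first step of its proof is the known relation between $\dim\hol(H)$ and holomorphic degeneracy; compare \cite[Section 2.2]{Re}.

\begin{lemma}\label{lem:general}
If $M$ is not Levi-flat and $\dim_\R\hol(H)<\infty$, then $H$ has arbitrarily small admissible polydiscs.
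\end{lemma}

\begin{proof}
On a fixed polydisc in the variables $(Z,\chi)$, expand
\[
a(Z,\chi)=\sum_\alpha a_\alpha(Z)\chi^\alpha,\qquad
\Theta(Z,\chi)=w+\sum_{\alpha\neq0}\theta_\alpha(Z)\chi^\alpha .
\]
Some determinant $\Delta(Z)$ formed from $N'$ of the vectors $a_\alpha(Z)$ is not identically zero. Otherwise, solving a linear system over the quotient field of $\C\{Z\}$ and clearing denominators, we would find a nonzero $Y\in\C\{Z\}^{N'}$ with $a_\alpha\cdot Y=0$ for all $\alpha$. Then $a\cdot Y=0$, and $\hol(H)$ would contain the independent germs $w^kY$, $k\geq1$. Moreover, some $\theta_\beta$ is not identically zero, since $M\neq\{\bar w=w\}$.

Every nonzero germ $f\in\C\{Z\}$ is free of zeros on the distinguished boundaries of suitable, arbitrarily small polydiscs. This is clear in one variable. In general, write $f=w^mh$ with $h(z,0)\not\equiv0$. By induction, choose small radii for the variables $z$ so that $h(z,0)$ has no zeros on the corresponding torus. Then any sufficiently small radius for $w$ will do.

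Choose $P$ in this way for $f=\theta_\beta\Delta$, and let $p=(z,w)\in T$. Since $\theta_\beta(p)\neq0$, the function $\Theta(p,\cdot)$ is not constant. It therefore takes values of modulus less than $|\Theta(p,0)|=|w|$ at points arbitrarily close to $0$, and $D_p$ is not empty. If $a(p,\chi)\cdot v=0$ on $D_p$, the identity theorem gives $a_\alpha(p)\cdot v=0$ for all $\alpha$. Since $\Delta(p)\neq0$, it follows that $v=0$.
\end{proof}

\begin{example}
Let $M=\{\im w=|zw|^2\}$ and $M'=\{\im w'=|z'|^2\}$, both in $\C^2$, and let $H(z,w)=(zw,w)$. The hypersurface $M$ contains $\{w=0\}$, so it is not minimal. The vector $a(0,\chi)$ is constant, so $H$ is not finitely nondegenerate. Let $V\in\hol(H)$. Near a point of $M$ with $w\neq0$ the map $H$ is biholomorphic, so there $V=X'\circ H$ for a local infinitesimal automorphism $X'$ of the hyperquadric $M'$. Such fields are polynomial \cite{CM}. By the identity theorem $V=X'\circ H$ near $0$, and $X'(0)=V(0)=0$. Thus $\hol(H)=\hol(M')\circ H$, and Theorem~\ref{thm:three} applies.
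\end{example}

\end{document}
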